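\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}:\ }
\newcommand{\fin}{\par\rightline{\#}}

\begin{document}

\title{On the quantization of the twisted Heisenberg double of a loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the $q$-deformed WZW model, whose phase space is the twisted Heisenberg double of a loop group. For every compact simple simply connected group, every positive integer level and every $0<q<1$, we construct the Hilbert space and the group-valued field. The field is a unitary operator at each point of the circle, it obeys the RTT relations, and it is covariant under two quantum affine algebras. We then prove a Stone--von Neumann theorem for this operator algebra. The left-right spectrum of a positive energy representation is always diagonal, and there is exactly one irreducible representation, except possibly for eleven pairs of an exceptional group and a small level.
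\end{abstract}

\section{Introduction}

The WZW model \cite{W} of a compact group $K$ has two commuting loop group symmetries. Klim\v c\'\i k \cite{K,K2} deformed its symplectic structure so that both become Poisson-Lie symmetries. The phase space of the resulting $q$-WZW model is a twisted Heisenberg double \cite{ST}, and the moment maps of such doubles are the subject of \cite{K3}. All of this theory is classical. Both \cite{K} and \cite{K3} single out its quantization as the main open problem, and \cite{K3} asks specifically for the operator algebra of the quantum model and for its unitary representations. We construct the quantum $q$-WZW model and determine its positive energy representations.

\medskip\noindent
We begin by stating one definition and three theorems. Let $K$ be compact, simple and simply connected, of rank $\ell$ and dual Coxeter number $h$. Fix an integer $k\ge1$ and a real number $0<q<1$. Let $U$ be the untwisted quantum affine algebra of $K$ with its compact real form and coproduct $\Delta x=x'\ot x''$; the conventions are in Section 2.1. Let $P_k$ be the set of dominant weights of level at most $k$. For $\la\in P_k$, let $L(\la)$ be the unitary highest weight module of level $k$ and $\bar L(\la)$ its lowest weight counterpart. The same symbols denote their Hilbert completions. The energy operators $L_0$, $\bar L_0$ on them are normalized to have the lowest eigenvalue
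$$c_\la=\frac{(\la,\la+2\rho)}{2(k+h)}.$$
Finally, let $V_i(z)$, $1\le i\le\ell$, be the fundamental finite-dimensional modules, which are unitary for $|z|=1$, and put
$$A=\{z\in\C;\ 1\le|z|\le q^{-h}\}.$$

\head{Definition 1} A positive energy representation of the $q$-WZW algebra of level $k$ consists of two data. The first is a Hilbert space
\begin{equation}
\cH=\bigoplus_{\la,\la'\in P_k}L(\la)\ot\bar L(\la')\ot M_{\la\la'},
\end{equation}
where the $M_{\la\la'}$ are arbitrary Hilbert spaces. An element $x\in U$ acts on the first factor as the left current $x_L$ and on the second as the right current $x_R$. The second is a family of bounded operators $g_i(z)$ on $\cH\ot V_i$, weakly continuous in $z\in A$ and weakly holomorphic in the interior of $A$. The following relations are required.

\medskip\noindent
a) For $|z|=1$, the operator $g_i(z)$ is unitary.

\medskip\noindent
b) For $W=V_{i_1}(z_1)\ot\dots\ot V_{i_n}(z_n)$ with $n\ge0$ and $z_j\in A$, let $g_W$ be the product $g_{i_1}(z_1)\cdots g_{i_n}(z_n)$ acting on $\cH\ot W$. Extend this additively to finite direct sums. Then $g_W$ preserves $\cH\ot X$ for every submodule $X\subset W$.

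\medskip\noindent
c) Between vectors of finite energy in $\cH\ot V_i(z)$,
$$g_i(z)\,x_L=(x'_L\ot x'')\,g_i(z),\qquad x_R\,g_i(z)=g_i(z)\,(x''_R\ot x').$$

\noindent
d) For real $\sigma$, $\ g_i(e^{\ii\sigma}z)=e^{\ii\sigma(L_0-\bar L_0)}g_i(z)e^{-\ii\sigma(L_0-\bar L_0)}$.

\head{Theorem 1} Every intertwiner from $L(\la)$ to the formal completion of $L(\mu)\ot V_i(1)$ is a bounded operator. The spaces $N_\mu^\la(V_i)$ of these intertwiners give a decomposition of Hilbert spaces
$$L(\mu)\ot V_i(1)=\bigoplus_{\la\in P_k}N_\mu^\la(V_i)\ot L(\la).$$
The dimension of $N_\mu^\la(V_i)$ is the coefficient of $\la$ in the product of $\mu$ with the character of $V_i$ in the Verlinde ring of level $k$.

\head{Theorem 2} The Hilbert space $\cH_k=\bigoplus_{\la\in P_k}L(\la)\ot\bar L(\la)$ carries a positive energy representation of the $q$-WZW algebra. The field $g$ and the currents of either one chirality already act irreducibly on it.

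\head{Theorem 3}

\noindent a) Every positive energy representation is an orthogonal sum of irreducible ones, and there are finitely many of these. In each of them $M_{\la\la'}=0$ for $\la\ne\la'$, while $\dim M_{\la\la}$ is finite and independent of $\la$.

\noindent b) Suppose that $k\ge2$ if $K=G_2$ or $E_6$, that $k\ge3$ if $K=F_4$ or $E_7$, and that $k\ge6$ if $K=E_8$. There is no condition for the classical groups. Then every positive energy representation is unitarily equivalent to a multiple of the representation of Theorem 2.

\medskip\noindent
Let us explain the meaning of these statements. Relation b) says that the entries of $g$ represent the algebra of matrix coefficients of the modules $W$, which is a quantized algebra of functions on the loop group. Applied to graphs of intertwiners, it gives the RTT relations
$$\check R(z'/z)\,g_i(z)g_j(z')=g_j(z')g_i(z)\,\check R(z'/z)$$
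as well as the fusion and antipode relations. The annulus $A$ appears because the adjoints of the entries of $g$ on the inner circle are entries of $g$ on the outer one. Relation c) says that the currents generate the two deformed symmetries, and d) says that the momentum is the difference of the chiral energies. Thus Theorem 2 constructs the model at finite $q$ and $k$. In contrast with the undeformed case, its field needs no smearing. Theorem 3 shows that the commutation relations force both the diagonal spectrum and the field itself.

\medskip\noindent
The algebraic ingredients are not new. Vertex operators for $U$ and the $q$-KZ equation are due to Frenkel and Reshetikhin \cite{FR}. The Kyoto school \cite{DFJMN,DJO,IIJ,JM} studied their inversion relations and the decomposition of Theorem 1 for perfect crystals, by power series in $q$ and by explicit formulae in particular cases; see also \cite{E}. The vector $\tau_\la$ of Section 3.1 is their vacuum vector. Meromorphy of fusion for generic Verma modules is in \cite{EM}. Building a group-valued field by pairing two chiral vertex operators is the standard idea of the WZW theory, used for a finite-dimensional Heisenberg double in \cite{AF}. To our knowledge, no operator realization of the $q$-WZW model and no classification of its representations has been given before. The main new steps are Lemmas 2 and 3, which control products of vertex operators at real $q$, and Lemma 4, a rigidity statement derived from Liouville's theorem.

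\medskip\noindent
Sections 2, 3 and 4 prove Theorems 1, 2 and 3, respectively. Section 5 relates Definition 1 to the classical model and describes the gauging. Section 6 lists what remains open.

\section{Vertex operators on a Hilbert space}

\subsection{Conventions and known facts}

Long roots have square length $2$. We write $\varpi_i$ for the fundamental weights of $K$ and $\rho$ for their sum. For $\la\in P_k$, the affine weight $\hat\la=\la+k\Lambda_0$ has Dynkin labels $\la_0,\dots,\la_\ell$, and $\hat\rho=\rho+h\Lambda_0$. Let $Q_+$ be the cone spanned by the affine simple roots $\alpha_i$, and let $\beta_0$ be the coefficient of $\alpha_0$ in $\beta\in Q_+$. We put
$$p=q^{2(k+h)},\qquad q_i=q^{(\alpha_i,\alpha_i)/2}.$$
The algebra $U$ has generators $e_i,f_i,t_i^{\pm1}$, $0\le i\le\ell$. The element $t_i$ acts on the weight $\gamma$ by $q^{(\alpha_i,\gamma)/2}$, we have $[e_i,f_j]=\delta_{ij}(t_i^2-t_i^{-2})/(q_i-q_i^{-1})$, and the Serre relations hold. Further,
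$$\Delta e_i=e_i\ot t_i^{-1}+t_i\ot e_i,\qquad \Delta f_i=f_i\ot t_i^{-1}+t_i\ot f_i,$$
$$S(e_i)=-q_i^{-1}e_i,\qquad S(f_i)=-q_if_i,\qquad e_i^*=f_i,\qquad t_i^*=t_i.$$
For a finite-dimensional module $W$ (always of type 1), we obtain $W(z)$ by replacing $e_0,f_0$ with $ze_0,z^{-1}f_0$. The dual $W^*$ is defined by $S$, so that ${\rm ev}:W^*\ot W\to\C$ and ${\rm coev}:\C\to W\ot W^*$ are intertwiners. Scalar products are antilinear in the first argument. We use the following five facts.

\medskip\noindent
(F1) The module $L(\la)$ is unitary and has the same character as at $q=1$ \cite{Lu,ZG}. Let $v_\la$ be its highest unit vector. An intertwiner $\Phi$ from $L(\la)$ to the formal completion of $L(\mu)\ot W$ is determined by its top component $n$, defined by $\Phi v_\la=v_\mu\ot n+\cdots$. The possible top components form the space \cite{FR,DJO}
\begin{equation}
N_\mu^\la(W)=\{n\in W_{\la-\mu};\ e_i^{\mu_i+1}n=0,\ 0\le i\le\ell\}.
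\end{equation}
We write $\Phi=\Phi_n$. By the theory of $sl_2$, the conditions in (2) are equivalent to $f_i^{\la_i+1}n=0$.

\medskip\noindent
(F2) The simple modules of highest weight $\varpi_i$ form one family $V_i(z)$, and we may take $V_i=V_i(1)$ unitary. Indeed, the global basis is orthonormal at $q=0$ for the contravariant form \cite{Ka2,Na}. The specialization is simple for all $0<q<1$, since the character of a fundamental module does not depend on $q$ \cite{FM}. So the form never degenerates. The formula for $S$ shows that $V_i(z)^*\simeq V_{i^*}(z')$ with $|z'|=q^{-h}|z|$.

\medskip\noindent
(F3) The module $V_i\ot V_j(z)$ is simple unless $q^h\le|z|\le q^{-h}$ \cite{FM}. Every simple finite-dimensional module embeds in a tensor product of fundamental modules with the same highest weight \cite{Ka2,Ch}. If it is a subquotient of a product with parameters in an annulus $a\le|z|\le b$, the new parameters lie in that annulus too.

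For the last claim, recall that the new highest monomial is the old one times factors $A_{j,c}^{-1}$ \cite{FM}. In a product of such factors the variables of extreme modulus have negative exponents, so the old monomial must cancel them. We also use that our spectral parameter differs in modulus from that of \cite{FM} by a factor independent of $i$. To see this, note that passing to the $*$-contragredient module reflects our parameters in the unit circle. It therefore preserves the class of $V_i(q_i)\ot V_i(q_i^{-1})$. This module has a unique composition factor of highest weight $2\varpi_i-\alpha_i$, whose parameters sit at the neighbours of $i$ and are placed symmetrically in the normalization of \cite{FM}.

\medskip\noindent
(F4) The universal $R$-matrix is $\cR=q^{\Omega/2}\big(\sum_{\beta\in Q_+}\Theta_\beta\big)q^{\Omega/2}$. Here $\Omega$ is the scalar product of the two weights, $\Theta_0=1$, and $\Theta_\beta$ is a polynomial of degree $\beta$ in the $f_i\ot1$ and of degree $\beta$ in the $1\ot e_i$ \cite{Lu}. It satisfies $\cR\Delta=\Delta^{op}\cR$ and $(S\ot1)\cR=\cR^{-1}$, and it is multiplicative under tensor products. On $W_1\ot W_2(z)$ it gives a power series $\cR(z)$ which converges near $0$ \cite{KS,EM}.

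\medskip\noindent
(F5) The subspace $f_j^{m+1}V_i$ is spanned by the global basis vectors with $\varepsilon_j>m$ \cite{Ka1,Ka2}. The crystal of $V_i$ is realized by projected Lakshmibai--Seshadri paths $\pi$ \cite{NS}. The local minima of $s\mapsto\langle\pi(s),\alpha_j^\vee\rangle$ are integers, and the absolute minimum is $-\varepsilon_j(\pi)$. The $j$-th lowering operator changes $\pi$ only after the last time at which this minimum is attained \cite{Li}.

\medskip\noindent
Our unitary modules are orthogonal sums of finite-dimensional modules for each triple $e_i,f_i,t_i$. Hence a bounded operator which intertwines at the level of matrix elements also intertwines the closures of the generators. Such operators can be composed freely.

\subsection{Fusion}

\head{Lemma 1} The series $\cR_{ij}(z)$ for $V_i\ot V_j(z)$ is holomorphic and invertible for $|z|<q^h$. Its inverse is holomorphic for $|z|<1$.

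\head{Proof} Let $a>0$ be the largest radius within which all the $\cR_{ij}$ are holomorphic. By (F2) and $(S\ot1)\cR=\cR^{-1}$, the series $\cR_{ij}(z)^{-1}$ is, up to a conjugation and a phase of $z$, a partial transpose of $\cR_{i^*j}(q^hz)$. So all the inverses are holomorphic for $|z|<aq^{-h}$. In particular $\cR_{ij}(z)\ne0$ for $|z|<a$, and hence $\cR_{ij}(z)^{-1}\ne0$ for $|z|<aq^{-h}$.

For $0<|z|<\min(q^h,aq^{-h})$, this nonzero operator intertwines two simple modules by (F3), so it is invertible. Therefore $a\ge\min(q^h,aq^{-h})$, which forces $a\ge q^h$.
\fin

From now on every spectral parameter comes with a chosen logarithm. For $n\in N_\mu^\la(W)$, the operator
$$\Phi_n(z)=z^{L_0}\Phi_nz^{-L_0}$$
is an intertwiner for $W(z)$. Fix $\mu,\la\in P_k$. For $n_1\in N_\mu^\nu(W_1)$ and $n_2\in N_\nu^\la(W_2)$, the top component of $(\Phi_{n_1}\ot1)\Phi_{n_2}(z)$ is a formal series
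\begin{equation}
F(z)(n_1\ot n_2)=z^{c_\nu-c_\la}\sum_{\beta\in Q_+}z^{\beta_0}F_\beta,
\end{equation}
where $F_\beta$ comes from the intermediate weight $\hat\nu-\beta$. Put $\zeta=\hat\la+\hat\mu+2\hat\rho$. Let $T$ act on $W_1\ot W_2$ by $q^{(\zeta,\gamma)}$, where $\gamma$ is the weight of the second factor.

\head{Lemma 2} Suppose that $\cR(z)$ on $W_1\ot W_2(z)$ is holomorphic and invertible for $|z|<a$. Then, for $0<|z|<a/p$, the series $F(z)$ converges, it satisfies
\begin{equation}
F(z)=T\,\cR(pz)\,F(pz),
\end{equation}
and it is an isomorphism
$$F(z):\ \bigoplus_{\nu\in P_k}N_\mu^\nu(W_1)\ot N_\nu^\la(W_2)\ \longrightarrow\ N_\mu^\la(W_1\ot W_2(z)).$$

\head{Proof} Equation (4) is the $q$-KZ equation of \cite{FR}. We derive it, because the direction of the shift is essential.

Write $\Phi_{n_2}v_\la=\sum\xi_\beta$, and assign the affine weights $\hat\nu-\beta$ and $\hat\la-\hat\nu+\beta$ to the two factors of $\xi_\beta$. This vector is singular, which means that
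\begin{equation}
(e_i\ot1)\xi_{\beta+\alpha_i}=-q^{(\alpha_i,\hat\la+2\hat\rho)/2}(1\ot e_i)\xi_\beta.
\end{equation}
The vector $\cR\xi$ is singular for $\Delta^{op}$, so it satisfies (5) with the opposite exponent. A solution is determined by its term $\beta=0$, hence
$$(\cR\xi)_\beta=q^{(\nu,\la-\nu)-(\beta,\hat\la+2\hat\rho)}\xi_\beta.$$
Let $b:L(\nu)\to W_1$ be the component of $\Phi_{n_1}$ along $v_\mu$. Then $F_\beta=(b\ot1)\xi_\beta$, the map $b$ lowers weights by $\hat\mu$, and $bf_i=q^{(\alpha_i,\hat\mu)/2}f_ib$. It follows that $(b\ot1)(\cR\xi)_\beta=q^{(\hat\mu,\hat\la-\hat\nu+\beta)}(\cR F)_\beta$. Thus
$$(\cR F)_\beta=q^{(\nu-\mu,\la-\nu)-(\beta,\zeta)}F_\beta,$$
and this is (4) written in components.

Equation (4) expresses the $m$-th coefficient of the power series in (3), for large $m$, as $O(p^m)$ times the convolution of the earlier coefficients with those of $\cR$. So the series converges near $0$, and (4) continues it to $|z|<a/p$. The convergence is locally uniform in holomorphic families of modules. The constant term is unitriangular with respect to the weight of the second factor. So $F(z)$ is injective for small $z$, and by (4) for all $0<|z|<a/p$.

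It remains to bound the dimension of $N(z)=N_\mu^\la(W_1\ot W_2(z))$. In terms of divided powers,
$$\Delta e_i^{(\mu_i+1)}=\sum_{r+s=\mu_i+1}e_i^{(r)}t_i^s\ot e_i^{(s)}t_i^{-r}.$$
On vectors of weight $\la-\mu$ this operator equals, up to an invertible factor on the left,
\begin{equation}
\sum_{r+s=\mu_i+1}q^{s(\zeta,\alpha_i)/2}\,e_i^{(r)}\ot e_i^{(s)}.
\end{equation}
For $\Delta^{op}$ the exponent has the opposite sign. Now, replacing $z$ by $pz$ and conjugating by $T$ multiplies each $1\ot e_i$ by $q^{(\zeta,\alpha_i)}$. Therefore $T\cR(pz)$ maps $N(pz)$ isomorphically onto $N(z)$, and $\dim N(z)=\dim N(p^mz)$ for all $m\ge0$.

The subspace $T^mN(p^mz)$ is defined by (6) with $1\ot e_i$ rescaled by $q^{m(\zeta,\alpha_i)}$, which tends to $0$. It is also defined by the equations $\Delta f_i^{(\la_i+1)}v=0$, with $1\ot f_i$ rescaled by the inverse factor. Take a limit of these subspaces in the Grassmannian along a subsequence. Its vectors satisfy
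$$(e_i^{\mu_i+1}\ot1)v=0,\qquad(1\ot f_i^{\la_i+1})v=0,\qquad0\le i\le\ell.$$
A nonzero component of such a vector in $(W_1)_{\nu-\mu}\ot(W_2)_{\la-\nu}$ must have all $\nu_i\ge0$, by the first equation. By (F1) it lies in $N_\mu^\nu(W_1)\ot N_\nu^\la(W_2)$. So $\dim N(z)$ is at most the dimension of the source of $F(z)$.
\fin

\head{Explanations} Every matrix element of $(\Phi_{n_1}\ot1)\Phi_{n_2}(z)$ is obtained from the top component by acting with an element of $U$. So the whole composition converges wherever $F(z)$ does, and it is an intertwiner there.

Suppose that $W_1,W_2$ are subquotients of sums of tensor products of fundamental modules, with parameters $z_1$ and $z_2$ respectively. By Lemma 1, Lemma 2 applies to them whenever
\begin{equation}
|zz_2/z_1|<q^{-2k-h}\quad\hbox{for all these }z_1,z_2.
\end{equation}
Everything that follows rests on the inequality $q^{-2k-h}>q^{-h}$.

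\subsection{Completeness}

\head{Proof of Theorem 1} Put $V=V_i$. Since $V$ is unitary, the formal adjoint $\Phi_n^*$ is an intertwiner. Using coev, we regard it as an intertwiner $\check\Phi_n$ from $L(\mu)$ to the completion of $L(\la)\ot V^*$. Its top component is the functional $\langle n,\cdot\rangle$, and every element of $N_\la^\mu(V^*)$ arises in this way. By (F2), both pairs $(V^*,V)$ and $(V,V^*)$ satisfy (7) at $z=1$.

The first pair shows that
$$\Phi_{n'}^*\Phi_n=(1\ot{\rm ev})(\check\Phi_{n'}\ot1)\Phi_n$$
converges. It is an intertwiner from $L(\la)$ to the completion of $L(\la')$, so it is a scalar for $\la=\la'$ and zero otherwise. Hence $\Phi_n$ is a multiple of an isometry, and different $\la$ give orthogonal ranges. We equip $N_\mu^\la(V)$ with the scalar product $\Phi_{n'}^*\Phi_n$.

The second pair shows that ${\rm coev}\in N_\mu^\mu(V\ot V^*)$ lies in the image of $F(1)$. This means that the identity of $L(\mu)\ot V$ is a finite sum of operators $\Phi_n\Phi_{n'}^*$. So the ranges of the $\Phi_n$ fill the Hilbert space.

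To compute the multiplicities we use Littelmann's cancellation argument \cite{Li}; compare \cite{SS}. The space $N_\mu^\la(V)$ is the orthogonal complement of $\sum_jf_j^{\mu_j+1}V$ in $V_{\la-\mu}$. By (F5), its dimension is the number of paths with $\pi(1)=\la-\mu$ and all $\varepsilon_j(\pi)\le\mu_j$. On the other hand, the Kac--Walton formula \cite{Kac} computes the Verlinde product by reflecting the weights $\mu+\rho+\pi(1)$, with signs, into the alcove of level $k+h$.

If some $\varepsilon_j(\pi)>\mu_j$, then $\mu+\rho+\pi(s)$ meets a wall of this alcove. Let $s_0$ be the first time it does so, and $j$ the smallest index of a wall met at $s_0$. The paths with $\varepsilon_j>\mu_j$ in the $j$-string of $\pi$ form a substring, and they all agree on $[0,s_0]$. Reversing this substring reflects $\mu+\rho+\pi(1)$ in the $j$-th wall. So these paths cancel, and exactly the paths counted above remain.
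\fin

\section{The quantum field}

\subsection{Pairing of the two chiralities}

The automorphism $e_i\leftrightarrow f_i$, $t_i\mapsto t_i^{-1}$ reverses the coproduct and permutes the unitary fundamental modules. It turns $L(\la)$ into $\bar L(\la)$, whose vectors we mark with a bar. Hence Theorem 1 has a mirror version, which decomposes $V_i\ot\bar L(\la)$.

An invariant vector in the formal completion of $L(\mu)\ot\bar L(\la)$ is the same as an intertwiner from $L(\la)$ to the completion of $L(\mu)$. So it exists only for $\mu=\la$, and it is then unique up to a scalar. Solving (5) with total weight zero, we find
\begin{equation}
\tau_\la=d_\la^{-1/2}\sum_{\beta\in Q_+}(-1)^{{\rm ht}\,\beta}q^{(\beta,\hat\rho)}\sum_xx\ot\bar x,\qquad d_\la=\sum_\beta q^{2(\beta,\hat\rho)}\dim L(\la)_{\hat\la-\beta}.
\end{equation}
Here $x$ runs over a real orthonormal basis of $L(\la)_{\hat\la-\beta}$. The weight multiplicities grow subexponentially, so $d_\la<\infty$. Thus $\tau_\la$ is a unit vector of the Hilbert space, and $(L_0-\bar L_0)\tau_\la=0$.

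The invariant vectors of $L(\mu)\ot V_i\ot\bar L(\la)$ can now be listed either by Theorem 1 or by its mirror version. Comparing the two lists gives, for each $n\in N_\mu^\la(V_i)$, a unique bounded intertwiner $\Psi_n:V_i\ot\bar L(\la)\to\bar L(\mu)$ such that
\begin{equation}
(\Phi_n\ot1)\tau_\la=(1\ot\Psi_n^*)\tau_\mu.
\end{equation}
The map $n\mapsto\Psi_n^*$ is a unitary isomorphism onto the multiplicity space of $\bar L(\mu)$ in $V_i\ot\bar L(\la)$. The operator $\Psi_n(z)=z^{-\bar L_0}\Psi_nz^{\bar L_0}$ is an intertwiner for $V_i(z)$.

Both $\Phi_n(z)$ and $\Psi_n(z)$ are uniformly bounded on $A$. On the inner circle this is Theorem 1. On the outer circle, $V_i(z)$ is the dual of a unitary fundamental module, so the components of $\Phi_n(z)$ and $\Psi_n(z)$ are components of adjoints of bounded intertwiners. In between, we apply the maximum principle to matrix elements between vectors of finite energy.

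\subsection{Words and submodules}

A word $w=(i_1,\dots,i_n)$ has the weight $\varpi_{i_1}+\dots+\varpi_{i_n}$. It determines the module $W_w(z)=V_{i_1}(z_1)\ot\dots\ot V_{i_n}(z_n)$ and the finite-dimensional Hilbert space
$$\cP_w(\mu,\la)=\bigoplus_{\nu_1,\dots,\nu_{n-1}}N_\mu^{\nu_1}(V_{i_1})\ot N_{\nu_1}^{\nu_2}(V_{i_2})\ot\dots\ot N_{\nu_{n-1}}^\la(V_{i_n}).$$
For the empty word, this space is $\C$ if $\mu=\la$ and zero otherwise.

For $y\in\cP_w(\mu,\la)$ and $z\in A^n$, composition gives bounded intertwiners
$$\Phi_y(z):L(\la)\to L(\mu)\ot W_w(z),\qquad\Psi_y(z):W_w(z)\ot\bar L(\la)\to\bar L(\mu).$$
Let $J_w(z)y$ be the top component of $\Phi_y(z)$. By Lemma 2 and induction, $J_w(z)$ is an isomorphism of $\cP_w(\mu,\la)$ onto $N_\mu^\la(W_w(z))$, holomorphic in a neighbourhood of $A^n$. Multiplying all the $z_j$ by a common factor $c$ multiplies $J_w$ by $c^{c_\mu-c_\la}$ and does not change the submodules of $W_w(z)$. We may therefore replace $A$ by any of its dilations when dealing with $J_w$.

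On the unit torus, (9) holds for $\Phi_y(z)$ and $\Psi_y(z)$ by induction. It implies
\begin{equation}
(1\ot\Psi_y(z))(\Phi_{y'}(z)\ot1)\tau_\la=\langle y,y'\rangle\,\tau_\mu,
\end{equation}
\begin{equation}
\langle\bar v_\mu,\Psi_y(z)(v\ot\bar v_\la)\rangle=(d_\mu/d_\la)^{1/2}\langle J_w(1/\bar z)y,v\rangle,\qquad v\in W_w(z).
\end{equation}
By holomorphy, (10) and (11) hold on all of $A^n$.

Now let $W$ be a finite direct sum of modules $W_w(z)$ with parameters in $A$. Let $\cP$, $J$ and $J'$ be the corresponding direct sums of the $\cP_w(\mu,\la)$, the $J_w(z)$ and the $J_w(1/\bar z)$. For a submodule $X\subset W$, put $\cP_X=J^{-1}(X)$.

\head{Lemma 3} $J'^*X=\cP_X$.

\head{Proof} Let $y$ run over orthonormal bases of the spaces $\cP$, for fixed $\mu$ and all $\la$, and put
$$C=\sum_{\la,y}Jy\ot\langle J'y,\cdot\rangle\ \in\ \bigoplus_\la N_\mu^\la(W)\ot N_\la^\mu(W^*).$$
Its $\la$-component is the operator $JJ'^*$. On the unit torus, Theorem 1 gives $\sum\Phi_y\Phi_y^*=1$. This says that $F(1)C={\rm coev}$ for the pair $(W,W^*)$. By (4),
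\begin{equation}
F(p)\,C=\cR(p)^{-1}T^{-1}\,{\rm coev},
\end{equation}
where $T$ is the operator for the pair of weights $(\mu,\mu)$.

When the parameters of $W$ range over $A$, the ratios entering (12) have modulus at most $pq^{-2h}=q^{2k}<1$. By Lemmas 1 and 2, both sides of (12) are holomorphic in this range, so (12) holds throughout. Now project (12) to $(W/X)\ot X^*$. All the operators in it commute with this projection, and coev is sent to zero. The operator $F(p)$ for the pair $(W/X,X^*)$ is injective by (7). Hence $C$ is sent to zero. This means $JJ'^*X\subset X$, that is, $J'^*X\subset\cP_X$.

Conversely, let $y$ be orthogonal to $J'^*X$. By (11), the top component of $\Psi_y$ vanishes on $X$, so $\Psi_y$ vanishes on $X\ot\bar L(\la)$. For $y'\in\cP_X$, the operator $\Phi_{y'}$ takes values in $L(\mu)\ot X$. Then (10) gives $\langle y,y'\rangle=0$. So $\cP_X\subset J'^*X$.
\fin

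\subsection{Construction of the model}

\head{Proof of Theorem 2} Define on $\cH_k\ot V_i$
\begin{equation}
g_i(z)=\sum_{\mu,\la\in P_k}\ \sum_n\Phi_n(z)\ot\Psi_n(z),
\end{equation}
where $n$ runs over an orthonormal basis of $N_\mu^\la(V_i)$. Each term maps $L(\la)\ot(V_i\ot\bar L(\la))$ to $(L(\mu)\ot V_i)\ot\bar L(\mu)$. The fractional powers of $z$ cancel, and by Section 3.1 the operator is bounded and depends on $z$ as required. Relations c) and d) hold term by term.

For $|z|=1$, the operator (13) is the composition of the two unitary maps
$$\bigoplus_\la L(\la)\ot V_i\ot\bar L(\la)\to\bigoplus_{\mu,\la}L(\la)\ot N_\mu^\la(V_i)\ot\bar L(\mu)\to\bigoplus_\mu L(\mu)\ot V_i\ot\bar L(\mu).$$
This proves a).

For b), we have $g_W=\sum\Phi_y\ot\Psi_y$, where $y$ runs over any orthonormal bases of the spaces $\cP$. Choose them adapted to $\cP_X$. If $y\in\cP_X$, then $\Phi_y$ takes values in $L(\mu)\ot X$. If $y\perp\cP_X$, then $\Psi_y$ vanishes on $X\ot\bar L(\la)$, by Lemma 3 and (11). So every term preserves $\cH_k\ot X$.

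We turn to irreducibility. By the mirror symmetry it is enough to treat the right currents. A bounded operator commuting with them has the form $\bigoplus B_\la\ot1$. If it commutes with $g$, then $B=\bigoplus B_\la$ commutes with the components of all $\Phi_n(z)$, $|z|=1$, and with their adjoints. The adjoints are components of vertex operators for $V_i^*$.

Let $\mathfrak A$ be the $*$-algebra generated by the homogeneous parts of all these components, taken with respect to the affine weight. It acts on the algebraic sum of the $L(\la)$. Let $E$ be the orthogonal projection onto the graded subspace $\mathfrak Av_0$. It commutes with $\mathfrak A$. For $x=e_jt_j$ or $x=f_jt_j$ we have $\Delta x=x\ot1+t_j^2\ot x$, and therefore $[x,E]$ commutes with $\mathfrak A$ too.

We claim that $[x,E]v_0=0$. This is clear unless $x=f_0t_0$, since $xv_0=0$ in all other cases. By Theorem 1 there is a nonzero $n\in N_0^\nu(V_1)$ for some $\nu$. It is killed by $e_1,\dots,e_\ell$. It is not killed by $e_0$, because $V_1$ has no singular vector. So (5) shows that $\Phi_nv_\nu$ has a nonzero component along $f_0v_0$. Since $n\ne0$, we also have $v_\nu\in\mathfrak Av_0$. Hence $f_0v_0\in\mathfrak Av_0$, which proves the claim.

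It follows that $\mathfrak Av_0$ is a $U$-submodule. It contains every $v_\la$, because for a word $w$ of weight $\la$ the highest vector of $W_w$ satisfies (2) with $\mu=0$. Thus $v_0$ is cyclic for $\mathfrak A$. Every homogeneous part of $B$ commutes with $\mathfrak A$. If it has nonzero weight, then either it or its adjoint kills $v_0$, so it vanishes. The part of weight zero multiplies $v_0$ by a scalar, so it is that scalar.
\fin

\section{Unitary representations}

\subsection{Natural families}

Consider an arbitrary positive energy representation. By c), (F1) and its mirror version, each block of $g_i(1)$ is a finite sum of terms $\Phi_n\ot\Psi_{n'}\ot u_{nn'}$. Here $n$ and $n'$ run over orthonormal bases of $N_\mu^\la(V_i)$ and $N_{\mu'}^{\la'}(V_i)$, and $u_{nn'}:M_{\la\la'}\to M_{\mu\mu'}$ is bounded. By d) and holomorphy,
\begin{equation}
g_i(z)=\sum\Phi_n(z)\ot\Psi_{n'}(z)\ot u_{nn'},\qquad z\in A,
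\end{equation}
with the same constant operators $u_{nn'}$. By a) and Theorem 1 they form, for each $\la$ and $\mu'$, a unitary map
\begin{equation}
\bigoplus_{\la'}N_{\mu'}^{\la'}(V_i)\ot M_{\la\la'}\ \longrightarrow\ \bigoplus_\mu N_\mu^\la(V_i)\ot M_{\mu\mu'}.
\end{equation}
Products of the fields have the same form, with operators
$$u_w:\cP_w(\mu',\la')\ot M_{\la\la'}\to\cP_w(\mu,\la)\ot M_{\mu\mu'}$$
that are multiplicative under concatenation of words.

\head{Definition 2} A family $\eta$ of linear maps $\eta_w:\cP_w(\mu',\la')\to\cP_w(\mu,\la)$, indexed by all words, is natural if its direct sums map $\cP_X(\mu',\la')$ into $\cP_X(\mu,\la)$, for all $X\subset W$ as in Lemma 3.

\medskip\noindent
For $m\in M_{\la\la'}$ and $m'\in M_{\mu\mu'}$, the family $\eta_w=\langle m',u_wm\rangle$ is natural. Indeed, by (11), the matrix element of $g_W$ between $v_\la\ot\bar v_{\la'}\ot m$ and $v_\mu\ot\bar v_{\mu'}\ot m'$ is a nonzero constant times $J\eta J'^*$. It preserves $X$ by b), and Lemma 3 applies.

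Natural families are clearly closed under sums and composition. They are also closed under adjoints. To see this, note that $X^\perp$ is a submodule of the module with parameters $1/\bar z$, and these lie in a dilation of $A$. Lemma 3 says that the subspace of $\cP$ belonging to $X^\perp$ is $\cP_X^\perp$. So $\eta$ respects the subspaces $\cP_X^\perp$, and $\eta^*$ respects the $\cP_X$.

In particular, the support projections of the $\eta_w$ form a natural family, since on any finite set of words they are given by one polynomial in $\eta^*\eta$.

\subsection{Rigidity}

\head{Lemma 4} Let $\eta$ be a nonzero natural family defined on the spaces $\cP_w(\mu,\la)$. Among the words with $\eta_w\ne0$, let $w$ have a weight $\xi$ which is minimal in the dominance order. Then:

\noindent a) The length of $w$ is bounded by a constant depending only on $K$ and $k$.

\noindent b) If $\la-\mu$ is a fundamental weight, then $w$ has length one.

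\head{Proof} We replace $\eta$ by its family of support projections $E$. Through $J$, this family acts on the spaces $N_\mu^\la(W)$. Applying naturality to graphs shows that $E$ commutes with every intertwiner defined on a submodule of $W$.

Suppose that $w$ has length at least two. Let $W_1$ be the first factor of $W_w(1,\dots,1)$ and $W_2$ the product of the others. Denote their highest weights by $\xi_1$ and $\xi_2$. For $q^h\le|z|\le q^{-h}$, the parameters of $W_1\ot W_2(z)$ and of $W_2(z)\ot W_1$ lie in a dilation of $A$. The action of $E$ on the corresponding spaces $N_\mu^\la$ is holomorphic in a neighbourhood of this range of $z$.

\medskip\noindent
\emph{Step 1.} Let $z$ be in this range, and let $X\subset W_2(z)\ot W_1$ be a submodule without vectors of weight $\xi$. We claim that $E$ fixes no nonzero $n\in N_\mu^\la(X)$.

Otherwise, take a simple quotient of $Un$. Its highest weight is strictly below $\xi$. By (F3), there is a nonzero intertwiner $\phi$ from $Un$ to the module of a word of that smaller weight, with parameters in the same dilation of $A$. On this word $E$ vanishes. Thus $\phi(n)=\phi(En)=E\phi(n)=0$, a contradiction.

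\medskip\noindent
\emph{Step 2.} On $W_1\ot W_2(z)$ write
$$\cR(z)=q^{(\xi_1,\xi_2)}r(z)R(z),\qquad r(0)=1,$$
where $r$ is a scalar and $R$ is the identity on the highest weight space. The operator $R(z)$ is a product of normalized $R$-matrices of fundamental modules, so it is rational. Followed by the flip, it is an intertwiner to $W_2(z)\ot W_1$. It is the inverse of the corresponding operator for the opposite order, taken at $1/z$. By Lemma 1, its poles in $\C^\times$ therefore lie in $q^h\le|z|\le q^{-h}$.

Choose $y\ne0$ with $E_wy=y$, and put $v(z)=J_w(1,z,\dots,z)y$. By Lemma 2, $v$ is holomorphic for $0<|z|<q^{-2k-h}$. We claim that $R(z)v(z)$ is holomorphic there too.

Suppose that it has a pole of order $m\ge1$ at $z_0$, with leading coefficient $n$. The operator $E$ commutes with $R(z)$ inside the range of Step 1, and hence near $z_0$ by analytic continuation. So $En=n$. Consider all limits at $z_0$ of $(z-z_0)^mR(z)v'(z)$, where $v'$ is any holomorphic function for which the limit exists. They form a submodule of $W_2(z_0)\ot W_1$ containing $n$. This submodule has no vector of weight $\xi$, since $R=1$ on that weight. This contradicts Step 1.

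\medskip\noindent
\emph{Step 3.} Put $f(z)=\prod_{m\ge1}r(p^mz)$. This function is holomorphic and nonzero for $|z|<q^{-2k-h}$. Define
$$\psi(x)=q^{(\xi_1,\xi_2)x}\,T^xv(p^x)/f(p^x),\qquad R_x=T^xR(p^x)T^{-x}.$$
Equation (4) becomes
\begin{equation}
\psi(x-1)=R_x\,\psi(x).
\end{equation}
By Step 2, the right hand side is holomorphic in the half-plane $|p^x|<q^{-2k-h}$, and outside this half-plane $R_x$ has no poles. So (16) continues $\psi$ to an entire function. It is periodic in the imaginary direction, because all exponents are rational.

Let ${\rm Re}\,x\to-\infty$. Expanding $R$ at infinity with the help of the opposite order, we get
$$R_x=q^{(\xi_1,\xi_2)-\Omega}+\sum_{\beta\ne0}q^{-(\beta,\zeta)x}R'_\beta,$$
where $\beta$ runs over $Q_+$ and hence $(\beta,\zeta)>0$. Any weights $\gamma_1$ of $W_1$ and $\gamma_2$ of $W_2$ satisfy $(\gamma_1,\gamma_2)\le(\xi_1,\xi_2)$. So the first term has norm at most $1$, and the rest decays exponentially. By (16), $\psi$ is bounded in every left half-plane.

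Let ${\rm Re}\,x\to+\infty$. By (3), the part of $y$ with first intermediate weight $\nu$ contributes to $f(p^x)\psi(x)$ the series
$$q^{e_\nu x}\sum_{\beta\in Q_+}q^{(\beta,\zeta)x}F_\beta,\qquad e_\nu=(\xi_1,\xi_2)-(\nu-\mu,\la-\nu)\ge0.$$
If all the $e_\nu$ that occur were positive, $\psi$ would tend to zero. Liouville's theorem would then give $\psi=0$, contradicting the injectivity of $J_w$. Hence there are weights $\gamma_1$ of $W_1$ and $\gamma_2$ of $W_2$ with
\begin{equation}
\gamma_1+\gamma_2=\la-\mu,\qquad(\gamma_1,\gamma_2)=(\xi_1,\xi_2).
\end{equation}

\medskip\noindent
\emph{Step 4.} From (17) we get $2(\xi_1,\xi_2)\le|\la-\mu|^2$. All the products $(\varpi_i,\varpi_j)$ are positive, so a) follows.

For b), let $\gamma_j^+$ be the dominant conjugate of $\gamma_j$. Both are nonzero, because $(\xi_1,\xi_2)>0$. By (17), the inequalities
$$(\gamma_1,\gamma_2)\le(\gamma_1^+,\gamma_2^+)\le(\xi_1,\xi_2)$$
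are equalities. So $\la-\mu$ has the same length as $\gamma_1^++\gamma_2^+$. It also lies in the convex hull of the Weyl orbit of that weight, and therefore in the orbit itself. But a fundamental weight is not conjugate to a sum of two nonzero dominant weights. So in case b) the length of $w$ is at most one, and it is not zero since $\la\ne\mu$.
\fin

\subsection{Classification}

\head{Proof of Theorem 3 a)} By Lemma 4 a), a natural family is determined by its values on finitely many words. So the spaces of natural families are finite-dimensional. Consequently the entries of all the $u_w$ span a finite-dimensional algebra $\mathfrak a$ of operators on $\bigoplus M_{\la\la'}$. It contains the projections onto the summands, which come from the empty word.

The algebra $\mathfrak a$ is closed under adjoints. Indeed, relation b) for the graph of ${\rm ev}:V_i^*\ot V_i\to\C$ shows that the entries of $g_i(1)^{-1}=g_i(1)^*$ are entries of $g_{V_i^*}$. Hence $\bigoplus M_{\la\la'}$ is an orthogonal sum of finite-dimensional irreducible $\mathfrak a$-modules. By (14), this decomposes our representation into irreducible ones. Applying the same argument to a direct sum of inequivalent irreducible representations shows that there are only finitely many.

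Now take an irreducible representation and put $m_{\la\la'}=\dim M_{\la\la'}$. View this matrix as an operator on the Verlinde ring. By (15) and Theorem 1, it commutes with multiplication by the character of every $V_i$. These characters generate the ring, because they are the fundamental characters plus lower terms. So $m$ is multiplication by $\sum_am_{a0}\,a$, and the coefficients $m_{a0}$ are nonnegative.

The rest is a standard argument of rational conformal field theory. By d), the operator $e^{2\pi\ii(L_0-\bar L_0)}$ commutes with the whole algebra, so it is a scalar. Thus $c_\la-c_{\la'}$ is constant modulo $\mathbb Z$ on the support of $m$. If $m_{a0}>0$, it follows that
$$c_\la\equiv c_a+c_{\la'}\pmod{\mathbb Z}\qquad\hbox{whenever }N_{a\la'}^\la\ne0,$$
where $N_{a\la'}^\la$ are the Verlinde coefficients. The modular matrix is invertible and, up to complex conjugation, it satisfies \cite{BK}
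$$s_{a\la'}=\sum_\la N_{a\la'}^\la\,e^{2\pi\ii(c_\la-c_a-c_{\la'})}\,s_{0\la}.$$
In our case all the phases equal $1$, so $s_{a\la'}=s_{0a}s_{0\la'}/s_{00}$. The rows $a$ and $0$ are then proportional, which forces $a=0$. Hence $m$ is a multiple of the identity.

\head{Proof of Theorem 3 b)} The hypothesis provides a fundamental weight $\varpi_l\in P_k$ which is not strictly below any other fundamental weight. In the numbering of Bourbaki, we take $l=\ell$ for the classical groups, where it has level $1$. For $G_2,F_4,E_6,E_7,E_8$ we take $l=2,2,5,5,4$, of levels $2,3,2,3,6$. In each case no other fundamental weight congruent to $\varpi_l$ modulo the roots is longer than $\varpi_l$.

Then $\cP_w(0,\varpi_l)$ vanishes for all words of length one except $w=(l)$, and for that word it is one-dimensional. By Lemma 4 b), a natural family of endomorphisms of the $\cP_w(0,\varpi_l)$ which vanishes on $(l)$ is zero. So every such family is a scalar.

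By part a), only the spaces $M_\la=M_{\la\la}$ are present, and each
$$u_w(\mu,\la):\cP_w(\mu,\la)\ot M_\la\to\cP_w(\mu,\la)\ot M_\mu$$
is unitary. For each $\la$ choose a word $w_\la$ of weight $\la$. The space $\cP_{w_\la}(0,\la)$ is one-dimensional, so $u_{w_\la}(0,\la)$ is a unitary map $M_\la\to M_0$. We use it to identify $M_\la$ with $M_0$. Then $u_{w_\la}(0,\la)=1$. By the preceding paragraph, $u_w(0,\varpi_l)=1$ for every word $w$.

Multiplicativity applied to $w_\la w$ now gives $u_w(\la,\varpi_l)=1$ for all $\la$ and $w$. For each $\la$ there is a word $w$ with $\cP_w(\la,\varpi_l)\ne0$: we go from $\la$ to $0$ by the word dual to $w_\la$, and then append $l$. Multiplicativity applied to $(i)w$ gives $u_{(i)}(\mu,\la)=1$ for all $i,\mu,\la$. So (14) is the field (13) tensored with the identity of $M_0$.
\fin

\section{Interpretation and gauging}

\subsection{Interpretation}

In the classical $q$-WZW model \cite{K,K2}, the double $D$ is the loop group of $K^\C$ and $G=LK$. The group $B$ consists of loops extending holomorphically to the disc, with value in $AN$ at the origin, and the twist $\kappa$ dilates the spectral parameter. In the notation of \cite{K3}, an element of $D$ decomposes as $\kappa(\Lambda_L)\Xi_R^{-1}=\kappa(\Xi_L)\Lambda_R^{-1}$. The maps $\Lambda_L,\Lambda_R$ generate two commuting $q$-current algebras \cite{RS} of opposite levels. Since $\kappa$ preserves $B$, the $G$-valued factors obey the Sklyanin bracket with no anomalous term.

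Definition 1 applies the usual prescription \cite{ST,AF} to these data. The current algebras become two copies of $U$, the Sklyanin bracket becomes b), and the Poisson-Lie actions become c). The classical time evolution is undeformed \cite{K2}, which motivates d). This dictionary explains the definition, but none of our proofs depends on it.

With the Hamiltonian $L_0+\bar L_0$, the field (13) at the point $\sigma$ and the time $s$ is the unitary operator
$$g_i(\sigma,s)=\sum\Phi_n(e^{\ii(\sigma+s)})\ot\Psi_n(e^{\ii(\sigma-s)}).$$
The partition function is the diagonal modular invariant of the undeformed model.

\subsection{Gauging}

The non-anomalous quasi-adjoint moment maps of \cite[Theorem 2]{K3} are products of the two chiral moment maps. Their quantum counterpart is the action $x\mapsto x'_Lx''_R$, in which the levels $k$ and $-k$ cancel. With this order of the factors, the gauge-invariant states are normalizable, so gauging is an orthogonal projection.

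\head{Corollary} a) The vectors $\tau_\la$, $\la\in P_k$, form an orthonormal basis of the invariant subspace of $\cH_k$.

\noindent b) Let $U$ act on $\cH_k\ot\cH_{k'}$ by the iterated coproduct, with the factors ordered as $L(\la)\ot L(\mu)\ot\bar L(\mu)\ot\bar L(\la)$. Let $\Omega^\nu_{\la\mu}$ be the multiplicity space of $L(\nu)$, $\nu\in P_{k+k'}$, in $L(\la)\ot L(\mu)$. Then the invariant subspace is $\bigoplus_{\la,\mu,\nu}\Omega^\nu_{\la\mu}\ot\bar\Omega^\nu_{\la\mu}$.

\head{Proof} Part a) was shown in Section 3.1. For b), decompose the unitary module $L(\la)\ot L(\mu)$ and its mirror image $\bar L(\mu)\ot\bar L(\la)$ into irreducible modules. Then apply Section 3.1 at the level $k+k'$.
\fin

By (F1), these spaces have the same graded dimensions as the state spaces of the undeformed $K/K$ model and of the diagonal coset $(K\times K)/K$, before identification of fields.

\section{Conclusions and outlook}

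We have constructed the quantum $q$-WZW model for all $K$, $k$ and $0<q<1$. We have also shown that its relations force the diagonal spectrum and, outside eleven cases, determine the model uniquely. In the remaining cases, namely $G_2$ and $E_6$ at level $1$, $F_4$ and $E_7$ at levels $1,2$, and $E_8$ at levels $1$ to $5$, we have proved only part a) of Theorem 3.

We have not proved a theorem on the semiclassical limit or on the limit $q\to1$, and we have not treated the $u$-deformation of \cite{K3}, for which $q=1$. Finally, \cite{K3} also asks for general axioms of deformed vertex algebras. Definition 1 suggests one form for them, with bounded fields on an annulus, and it would be interesting to find models of that kind whose symmetry is not a quantum affine algebra.

\end{document}
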